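\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{dsfont}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\bord{\partial\Omega}
\newcommand\nbord{\R^n\backslash\bord}
\newcommand\Oe{\overline{\Omega}^c}
\newcommand\Oek{\overline{\Omega}_k^c}
\newcommand\Od{\Omega\mathbin{\triangle}\Omega_k}
\newcommand\Bd{\dot{\mathcal B}}
\newcommand\Sd{\dot{\mathcal S}}
\newcommand\Dd{\dot{\mathcal D}}
\newcommand\Kd{\dot{\mathcal K}}
\newcommand\Vd{\dot{\mathcal V}}
\newcommand\Wd{\dot{\mathcal W}}
\newcommand\Ed{\dot{\mathrm E}}
\newcommand\Hd{\dot{\mathrm H}}
\newcommand\Ld{\dot{\Lambda}}
\newcommand\T{\mathcal{T}}
\newcommand\one{\mathds{1}}
\newcommand\dx{\,\mathrm{d}x}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dn[1]{\partial_\nu^{\mathrm{#1}}}

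\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the convergence of layer potentials]{A short proof of the convergence of layer potentials on extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Claret, Rozanova-Pierrat and Teplyaev on the convergence in $\dot H^1(\R^n)$ of harmonic layer potentials along a sequence of two-sided extension domains. The proof rests on one inequality, which bounds the change in a harmonic extension by an integral over the symmetric difference of two domains. It requires only the convergence of the characteristic functions, and only one of the two uniform extension bounds originally assumed. The results on Neumann-Poincar\'e operators, Calder\'on projectors, Neumann series and Cauchy integrals follow in a few lines each.
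\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof that harmonic single and double layer potentials depend continuously on a two-sided extension domain $\Omega$. This is the main result of Claret, Rozanova-Pierrat and Teplyaev in~\cite{CRT}. It is stated there for sequences $(\Omega_k)_{k\in\N}$ which increase to $\Omega$~\cite[Theorem 4.30]{CRT} or converge to it in the sense of compact sets~\cite[Theorem 7.8]{CRT}, with uniform bounds on both the interior and the exterior harmonic extension operators. Theorem~\ref{Th:Main} below contains both statements. In it, the domains converge in the sense of characteristic functions and the exterior bound is dropped. The interior bound is used for one conclusion only, for which it is also necessary. No result of~\cite{CRT} enters the proof.

On a Lipschitz boundary, layer potentials are integrals against the surface measure~\cite{Verchota}. They can also be constructed by Hilbert space methods, as was done by Barton~\cite{Barton} for general elliptic systems, and by Claret, Hinz, Rozanova-Pierrat and Teplyaev~\cite{CHRT} for extension domains, whose boundaries may be fractal. We work in the setting of~\cite{CHRT}. As the boundary moves, so do the spaces of boundary data, and their elements are compared in the sense of Kuwae and Shioya~\cite{KS}.

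The proof in~\cite{CRT} treats the layer potential operators as the inverses of the jump operators. It first obtains the convergence of harmonic extensions by weak compactness. It then builds convergence frameworks for the Sobolev spaces inside and outside the domains, proves that traces and normal derivatives converge on each side, passes to the inverses, and translates the outcome back to $\dot H^1(\R^n)$. Sequences which are not monotone require further compactness arguments, for Dirichlet and for Neumann extensions.

Our proof has two steps. First, Green's representation formula expresses every function in the theorem through the harmonic extension $u$ of the datum and the orthogonal projection of $\one_\Omega\nabla u$ onto the gradient fields of $\R^n$ (Lemma~\ref{Lem:Green}). The projector does not depend on the domain, so only $u$ has to be controlled. Second, the scalar product of $u$ with a test function can be written as an integral over $\Omega$ alone, and also as an integral over its complement alone. We use the first expression for test functions living outside $\Omega_k$ and the second for those living inside. Only the symmetric difference $\Od$ remains, and the Cauchy-Schwarz inequality concludes (Proposition~\ref{Prop:Key}). The argument involves no compactness and no passage to inverses, and it gives explicit error bounds.

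The first step is known. The formula of Lemma~\ref{Lem:Green} serves as the definition of the double layer potential in~\cite[Section 4]{Barton}. The projection occurring in it is the operator of Poincar\'e's variational problem, studied by Khavinson, Putinar and Shapiro~\cite{KPS} and used on varying geometries by Bonnetier, Dapogny and Triki~\cite{BDT}. The second step is a stability statement for the Dirichlet problem. In that subject, which goes back to Keldysh, the duality between harmonic functions and functions with null trace is a standard tool, see~\cite[Chapter 11]{AH}. The closest recent work we know of is that of Jung~\cite{Jung}, who also compares Neumann-Poincar\'e operators through gradient fields on the whole space. For a locally Lipschitz limit in dimension $2$ or $3$, and convergence in the sense of compact sets, \cite[Theorem 5.10]{Jung} gives the strong convergence of the projectors onto the gradients of functions harmonic off the boundary. Here such a convergence is needed only on the range of the limit projector, but without regularity of the boundary. Our contribution is the inequality of Proposition~\ref{Prop:Key} and the reduction of the theorem to it.

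Section~\ref{Sec:Framework} collects the definitions and standard facts needed to state the theorem. The whole proof is in Subsection~\ref{Subsec:Main}. In Subsections~\ref{Subsec:NP} and~\ref{Subsec:Series}, we deduce the convergence of the boundary operators and of the Neumann series. In Section~\ref{Sec:RH}, we show that the generalized Cauchy integral of~\cite{CRT} is holomorphic, without approximating the domain.

We work in $\R^n$ with $n\ge2$. Domains are nonempty connected open sets which coincide with the interior of their closure. We call $\Omega$ and $\Oe:=\R^n\backslash\overline\Omega$ the two \emph{sides} of $\bord$. For an open set $U$, the Hilbert space $\dot H^1(U)$ consists of the $u\in L^2_{\mathrm{loc}}(U)$ with $\nabla u\in L^2(U,\R^n)$, modulo locally constant functions. For a measurable set $A$, we write
\begin{equation*}
\langle u,v\rangle_A:=\int_A\nabla u\cdot\nabla v\dx,\qquad \lVert u\rVert_A^2:=\langle u,u\rangle_A,
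\end{equation*}
and we omit the index when $A=\R^n$. For an operator, $\lVert\cdot\rVert$ is the operator norm.

\section{Functional framework}\label{Sec:Framework}

This section recalls the setting of~\cite{CHRT,CRT} and contains nothing new.

\subsection{Traces, harmonic extensions and layer potentials}

Capacity, quasi-continuous representatives $\tilde u$ and the term `quasi-everywhere' (q.e.) refer to $H^1(\R^n)$.

\begin{definition}[Two-sided admissible domain]
A domain $\Omega$ is two-sided admissible if $\bord$ is compact, of positive capacity and of Lebesgue measure zero, and if each side $U$ is a domain with a bounded linear extension operator $\mathrm{Ext}_U:\dot H^1(U)\to\dot H^1(\R^n)$.
\end{definition}

Let $\Omega$ be such a domain. As $\bord$ is a null set, $\dot H^1(\R^n)$ embeds isometrically in $\dot H^1(\nbord)=\dot H^1(\Omega)\oplus\dot H^1(\Oe)$. For $u$ in the latter space, we write $\one_\Omega u:=u|_\Omega\oplus0$.

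The trace $\Tr u$ of $u\in\dot H^1(\R^n)$ is the class of $\tilde u|_{\bord}$ modulo constants and equality q.e., and $\Bd(\bord)$ is the space of all traces. For each side $U$, the trace $\Tr u$ depends only on $u|_U$, see~\cite[Proposition 2.2]{CHRT}, which rests on~\cite[Theorem 6.1]{Biegert}. This defines the one-sided traces $\Tr_U:\dot H^1(U)\to\Bd(\bord)$, and the jump
\begin{equation*}
\llbracket\Tr v\rrbracket:=\Tr_\Omega(v|_\Omega)-\Tr_{\Oe}(v|_{\Oe}),\qquad v\in\dot H^1(\nbord).
\end{equation*}
The definitions which follow rely on two standard properties, whose proofs we include for completeness.

\begin{lemma}\label{Lem:Glue}
Let $\Omega$ be a two-sided admissible domain. Then:
\begin{enumerate}
\item[(i)] for each side $U$, the kernel of $\Tr_U$ is closed in $\dot H^1(U)$;
\item[(ii)] every $v\in\dot H^1(\nbord)$ with $\llbracket\Tr v\rrbracket=0$ belongs to $\dot H^1(\R^n)$.
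\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(\R^n)$ equal to $1$ near $\bord$. Let $z_j\to z$ in $\dot H^1(\R^n)$ with $\Tr z_j=0$. By Poincar\'e's inequality on a ball, $\theta z_j\to\theta z$ in $H^1(\R^n)$ for suitable representatives. Convergence in $H^1(\R^n)$ implies convergence q.e.\ of the quasi-continuous representatives along a subsequence~\cite[Theorem 2.1.4]{FOT}, so $\tilde z$ is q.e.\ constant on $\bord$. Hence $\ker\Tr$ is closed, and so is its preimage $\ker\Tr_U$ under $\mathrm{Ext}_U$.

For Point (ii), let $v_{\mathrm i},v_{\mathrm e}\in\dot H^1(\R^n)$ extend $v|_\Omega$ and $v|_{\Oe}$, and let $z$ be the representative of $v_{\mathrm i}-v_{\mathrm e}$ which vanishes q.e.\ on $\bord$. An element of $H^1(\R^n)$ vanishing q.e.\ on a closed set is a limit in $H^1(\R^n)$ of test functions supported off that set~\cite[Theorem 9.1.3]{AH}. Take $\varphi_j\in C_c^\infty(\nbord)$ converging to $\theta z$. The functions $\one_\Omega\varphi_j$ are smooth and form a Cauchy sequence in $H^1(\R^n)$, so $\one_\Omega\theta z\in H^1(\R^n)$. Since $(1-\theta)z$ vanishes near $\bord$, both $\one_\Omega z$ and $v=v_{\mathrm e}+\one_\Omega z$ belong to $\dot H^1(\R^n)$.
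\end{proof}

For each side $U$, let $\dot V_0(U)$ be the orthogonal complement of $\ker\Tr_U$ in $\dot H^1(U)$. Its elements are harmonic, and each $f\in\Bd(\bord)$ is the trace of exactly one of them, namely the function of least energy with that trace.

\begin{remark}
In~\cite{CHRT,CRT}, $\dot V_0(U)$ is introduced as a space of harmonic functions and then identified with this orthogonal complement. When $n\ge3$ and $U$ is unbounded, that identification presupposes a condition of zero total flux: the function $|x|^{2-n}$ is harmonic outside the unit ball and has null trace. Defining $\dot V_0(U)$ by orthogonality includes this condition, without which harmonic extensions would not be unique.
\end{remark}

By Lemma~\ref{Lem:Glue}, the elements of $\dot V_0(\Omega)$ and $\dot V_0(\Oe)$ with trace $f$ together form a function $\Hd f\in\dot H^1(\R^n)$, the \emph{harmonic extension} of $f$. For each side $U$ and all $\phi\in\dot H^1(\R^n)$, it holds
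\begin{equation}\label{Eq:Dirichlet}
\langle\Hd f,\phi\rangle_U=0\quad\mbox{if }\Tr\phi=0,\qquad\mbox{and}\qquad\lVert\Hd\Tr\phi\rVert_U\le\lVert\phi\rVert_U.
\end{equation}
The space $\Bd(\bord)$ carries the Hilbert norm $\lVert f\rVert_{\Bd(\bord)}:=\lVert\Hd f\rVert_\Omega$, and $\Bd'(\bord)$ is its dual.

For $v\in\dot H^1(U)$, the function $\Ed_Uv\in\dot H^1(\R^n)$ equals $v$ on $U$ and $\Hd\Tr_Uv$ on the other side. By~\eqref{Eq:Dirichlet}, $\lVert\Ed_U\rVert\le\lVert\mathrm{Ext}_U\rVert$. Moreover,
\begin{equation}\label{Eq:EH}
\Ed_U(\Hd f|_U)=\Hd f,\qquad\mbox{hence}\qquad\lVert\Hd f\rVert\le\lVert\Ed_U\rVert\,\lVert\Hd f\rVert_U.
\end{equation}

The weak normal derivatives $\dn iv,\dn ev\in\Bd'(\bord)$ of $v\in\dot V_0(\Omega)\oplus\dot V_0(\Oe)$ are defined by
\begin{equation}\label{Eq:Normal}
(\dn iv)(\Tr\phi):=\langle v,\phi\rangle_\Omega,\qquad(\dn ev)(\Tr\phi):=-\langle v,\phi\rangle_{\Oe},\qquad\phi\in\dot H^1(\R^n).
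\end{equation}
The Poincar\'e-Steklov operator $\Ld:=\dn i\Hd$ satisfies $(\Ld f)(h)=\langle\Hd f,\Hd h\rangle_\Omega$. It is therefore the Riesz isometry from $\Bd(\bord)$ onto $\Bd'(\bord)$.

\begin{definition}[Layer potentials~\cite{CHRT}]
For $f\in\Bd(\bord)$ and $g\in\Bd'(\bord)$, the unique solution $v\in\dot V_0(\Omega)\oplus\dot V_0(\Oe)$ of the transmission problem
\begin{equation*}
\llbracket\Tr v\rrbracket=f,\qquad\dn iv-\dn ev=g
\end{equation*}
is written $v=\Sd g-\Dd f$. The linear operators $\Sd$ and $\Dd$ are the single and double layer potential operators.
\end{definition}

By Lemma~\ref{Lem:Glue}, $\Sd g$ belongs to $\dot H^1(\R^n)$, and $\Sd g=\Hd\Tr\Sd g$. Subtracting the two identities in~\eqref{Eq:Normal} gives, for all $\phi\in\dot H^1(\R^n)$,
\begin{equation}\label{Eq:Weak}
\langle\Sd g,\phi\rangle=g(\Tr\phi)\qquad\mbox{and}\qquad\langle\Dd f,\phi\rangle=0.
\end{equation}

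\subsection{Convergence of domains and of boundary data}

Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible domains. The operators attached to $\Omega_k$ are denoted by $\Tr_k$, $\Hd_k$, $\Ld_k$, $\Sd_k$, $\Dd_k$, and so on.

We say that $\Omega_k\to\Omega$ \emph{in the sense of characteristic functions} if $\one_{\Omega_k}\to\one_\Omega$ in $L^1_{\mathrm{loc}}(\R^n)$. In that case, the integral over $\Od$ of any fixed integrable function tends to $0$, so that
\begin{equation}\label{Eq:Small}
\forall v\in\dot H^1(\nbord),\qquad\lVert v\rVert_{\Od}\xrightarrow[k\to\infty]{}0.
\end{equation}
This covers the two cases of~\cite{CRT}: non-decreasing sequences with union $\Omega$, and convergence in the sense of compact sets, where each compact subset of $\Omega$ (resp.\ $\Oe$) eventually lies in $\Omega_k$ (resp.\ $\Oek$). Indeed, in both cases $\one_{\Omega_k}\to\one_\Omega$ pointwise off the null set $\bord$.

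Boundary data are carried from $\bord$ to $\bord_k$ by the operators
\begin{equation*}
\T_k:=\Tr_k\Hd:\Bd(\bord)\to\Bd(\bord_k),\qquad\Xi_k:=\Ld_k\T_k\Ld^{-1}:\Bd'(\bord)\to\Bd'(\bord_k).
\end{equation*}
By~\eqref{Eq:Dirichlet} and~\eqref{Eq:EH}, $\lVert\Xi_k\rVert=\lVert\T_k\rVert\le\lVert\Ed_\Omega\rVert$.

\begin{definition}[Convergence of boundary data~\cite{KS,CRT}]
Let $f_k\in\Bd(\bord_k)$, $f\in\Bd(\bord)$, $g_k\in\Bd'(\bord_k)$ and $g\in\Bd'(\bord)$. We write $f_k\to f$ and $g_k\to g$ when, respectively,
\begin{equation*}
\lVert f_k-\T_kf\rVert_{\Bd(\bord_k)}\xrightarrow[k\to\infty]{}0\qquad\mbox{and}\qquad\lVert g_k-\Xi_kg\rVert_{\Bd'(\bord_k)}\xrightarrow[k\to\infty]{}0.
\end{equation*}
Operators $\mathrm L_k$ between these spaces converge to $\mathrm L$ if $x_k\to x$ implies $\mathrm L_kx_k\to\mathrm Lx$.
\end{definition}

The definition in~\cite{KS} asks for a sequence $h_m\to f$ in $\Bd(\bord)$ such that $\limsup_k\lVert f_k-\T_kh_m\rVert_{\Bd(\bord_k)}\to0$ as $m\to\infty$. This is equivalent to the above because the $\T_k$ are uniformly bounded, and likewise for $\Xi_k$. As $\Ld$ and $\Ld_k$ are isometries,
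\begin{equation}\label{Eq:Riesz}
f_k\to f\quad\iff\quad\Ld_kf_k\to\Ld f.
\end{equation}

\section{Convergence of layer potentials and of their boundary values}\label{Sec:CV}

\subsection{Convergence in the energy space}\label{Subsec:Main}

We begin with Green's representation formula in its variational form, see~\cite[Sections 4 and 5]{Barton}.

\begin{lemma}\label{Lem:Green}
Let $\Omega$ be a two-sided admissible domain and $f\in\Bd(\bord)$. Set $u:=\Hd f$ and $w:=\Sd\Ld f$. Then
\begin{equation}\label{Eq:Proj}
\forall\phi\in\dot H^1(\R^n),\qquad\langle w,\phi\rangle=\langle u,\phi\rangle_\Omega,
\end{equation}
and
\begin{equation}\label{Eq:Green}
\Dd f=w-\one_\Omega u,\qquad\Ed_{\Oe}(\Dd f|_{\Oe})=w,\qquad\Ed_\Omega(\Dd f|_\Omega)=w-u.
\end{equation}
\end{lemma}

\begin{proof}
Identity~\eqref{Eq:Proj} is~\eqref{Eq:Weak} for $g=\Ld f$. The function $\Dd f+\one_\Omega u-w$ has no jump in trace, so it lies in $\dot H^1(\R^n)$. It is orthogonal to that space by~\eqref{Eq:Weak} and~\eqref{Eq:Proj}, hence null. The last two identities follow from~\eqref{Eq:EH}, since $u$ and $w$ are in the range of $\Hd$.
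\end{proof}

The next inequality compares the harmonic extensions from two boundaries. The two domains are arbitrary, and the function $u^*$ does not depend on the second one.

\begin{proposition}\label{Prop:Key}
Let $\Omega$ and $\Omega_k$ be two-sided admissible domains, $f\in\Bd(\bord)$ and $u:=\Hd f$. Define $u^*\in\dot H^1(\nbord)$ on each side $U$ of $\bord$ by $u^*|_U:=\Ed_U^*u$, where $\Ed_U^*:\dot H^1(\R^n)\to\dot H^1(U)$ is the Hilbert adjoint of $\Ed_U$. Then
\begin{equation*}
\lVert u-\Hd_k\T_kf\rVert\le\lVert u^*\rVert_{\Od}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $U$ be either side of $\bord$ and $\phi\in\dot H^1(\R^n)$. The functions $\phi$ and $\Ed_U(\phi|_U)$ have the same trace on $\bord$, so by~\eqref{Eq:Dirichlet},
\begin{equation}\label{Eq:OneSide}
\langle u,\phi\rangle=\langle u,\Ed_U(\phi|_U)\rangle=\langle u^*,\phi\rangle_U.
\end{equation}
The function $z:=u-\Hd_k\T_kf$ has null trace on $\bord_k$. It is therefore orthogonal to $\Hd_k\T_kf$, and by Lemma~\ref{Lem:Glue} its two parts $z_{\mathrm i}:=\one_{\Omega_k}z$ and $z_{\mathrm e}:=z-z_{\mathrm i}$ belong to $\dot H^1(\R^n)$. Apply~\eqref{Eq:OneSide} to $z_{\mathrm i}$ with $U=\Oe$, and to $z_{\mathrm e}$ with $U=\Omega$:
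\begin{equation*}
\lVert z\rVert^2=\langle u,z_{\mathrm i}\rangle+\langle u,z_{\mathrm e}\rangle=\langle u^*,z\rangle_{\Omega_k\backslash\Omega}+\langle u^*,z\rangle_{\Omega\backslash\Omega_k}\le\lVert u^*\rVert_{\Od}\,\lVert z\rVert.\qedhere
\end{equation*}
\end{proof}

We can now prove the main result, which contains~\cite[Theorems 4.30 and 7.8]{CRT}.

\begin{theorem}[Convergence of the layer potentials in $\dot H^1(\R^n)$]\label{Th:Main}
Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible domains with $\Omega_k\to\Omega$ in the sense of characteristic functions.
\begin{enumerate}
\item[(i)] If $f_k\to f\in\Bd(\bord)$, then
\begin{equation*}
\Ed_{\Oek}(\Dd_kf_k|_{\Oek})\xrightarrow[k\to\infty]{}\Ed_{\Oe}(\Dd f|_{\Oe})\qquad\mbox{in }\dot H^1(\R^n).
\end{equation*}
If moreover $\sup_k\lVert\Ed_{\Omega_k}\rVert<\infty$, then
\begin{equation}\label{Eq:Interior}
\Ed_{\Omega_k}(\Dd_kf_k|_{\Omega_k})\xrightarrow[k\to\infty]{}\Ed_\Omega(\Dd f|_\Omega)\qquad\mbox{in }\dot H^1(\R^n).
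\end{equation}
\item[(ii)] If $g_k\to g\in\Bd'(\bord)$, then $\Sd_kg_k\to\Sd g$ in $\dot H^1(\R^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_k\to f$. Set $u:=\Hd f$, $w:=\Sd\Ld f$, $u_k:=\Hd_kf_k$ and $w_k:=\Sd_k\Ld_kf_k$. By assumption and by~\eqref{Eq:Small},
\begin{equation*}
\varepsilon_k:=\lVert f_k-\T_kf\rVert_{\Bd(\bord_k)}\longrightarrow0\qquad\mbox{and}\qquad\delta_k:=\lVert u^*\rVert_{\Od}\longrightarrow0.
\end{equation*}
Since $u_k-u=\Hd_k(f_k-\T_kf)+(\Hd_k\T_kf-u)$, Proposition~\ref{Prop:Key} and~\eqref{Eq:EH} yield
\begin{equation}\label{Eq:u}
\lVert u_k-u\rVert_{\Omega_k}\le\varepsilon_k+\delta_k\qquad\mbox{and}\qquad\lVert u_k-u\rVert\le\lVert\Ed_{\Omega_k}\rVert\,\varepsilon_k+\delta_k.
\end{equation}
By~\eqref{Eq:Proj} for $\Omega_k$ and for $\Omega$, it holds for all $\phi\in\dot H^1(\R^n)$
\begin{equation*}
\langle w_k-w,\phi\rangle=\langle u_k-u,\phi\rangle_{\Omega_k}+\int_{\R^n}(\one_{\Omega_k}-\one_\Omega)\nabla u\cdot\nabla\phi\dx.
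\end{equation*}
Taking $\phi=w_k-w$, we obtain
\begin{equation}\label{Eq:w}
\lVert w_k-w\rVert\le\varepsilon_k+\delta_k+\lVert u\rVert_{\Od}\xrightarrow[k\to\infty]{}0.
\end{equation}
By~\eqref{Eq:Green}, the two assertions of Point (i) read $w_k\to w$ and $w_k-u_k\to w-u$, so they follow from~\eqref{Eq:w} and~\eqref{Eq:u}. For Point (ii), choose $f_k:=\Ld_k^{-1}g_k$ and $f:=\Ld^{-1}g$. Then $f_k\to f$ by~\eqref{Eq:Riesz}, and $\Sd_kg_k=w_k\to w=\Sd g$.
\end{proof}

\begin{remark}
The uniform bound is necessary for~\eqref{Eq:Interior} to hold for all convergent data. If it fails, then along a subsequence there are $v_k\in\dot H^1(\Omega_k)$ with $\lVert v_k\rVert_{\Omega_k}\to0$ and $\lVert\Ed_{\Omega_k}v_k\rVert=1$. Let $f_k$ be the trace of $v_k$ for those indices, and $0$ for the others. Then $f_k\to0$, so $w_k\to0$. However, $\lVert u_k\rVert_{\Oek}^2=1-\lVert v_k\rVert_{\Omega_k}^2\to1$ along the subsequence, so $w_k-u_k$ does not tend to $0$.
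\end{remark}

\begin{remark}
The same estimates give the version of the theorem in varying Hilbert spaces~\cite[Theorem 4.28]{CRT}, with no uniform bound. There, $v=\Hd h_{\mathrm i}|_\Omega\oplus\Hd h_{\mathrm e}|_{\Oe}$ is represented on $\R^n\backslash\bord_k$ by $\Hd_k\T_kh_{\mathrm i}|_{\Omega_k}\oplus\Hd_k\T_kh_{\mathrm e}|_{\Oek}$. By Proposition~\ref{Prop:Key}, $\Hd_k\T_kh\to\Hd h$ in $\dot H^1(\R^n)$ for every $h$. Together with~\eqref{Eq:Small}, this shows that the norms of the representatives converge on each side, as~\cite{KS} requires, and that $v_k$ converges to $v$ exactly when
\begin{equation*}
\lVert v_k-\Hd h_{\mathrm i}\rVert_{\Omega_k}+\lVert v_k-\Hd h_{\mathrm e}\rVert_{\Oek}\xrightarrow[k\to\infty]{}0.
\end{equation*}
For the single layer potentials $v_k=w_k$ and the double layer potentials $v_k=w_k-\one_{\Omega_k}u_k$, this follows from~\eqref{Eq:w} and the first inequality in~\eqref{Eq:u}.
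\end{remark}

\subsection{Neumann-Poincar\'e operators and Calder\'on projectors}\label{Subsec:NP}

The boundary values of the layer potentials are described by the Neumann-Poincar\'e operator $\Kd$, its adjoint $\Kd^*$, and two further operators:
\begin{equation*}
\Kd:=\tfrac12(\Tr_\Omega+\Tr_{\Oe})\Dd,\qquad\Kd^*:=\tfrac12(\dn i+\dn e)\Sd,\qquad\Vd:=\Tr\Sd,\qquad\Wd:=-\dn i\Dd.
\end{equation*}
With the sign convention of~\cite{CRT}, the Calder\'on projectors are
\begin{equation*}
\pm\frac12I+\begin{pmatrix}-\Kd&\Vd\\ \Wd&\Kd^*\end{pmatrix}.
\end{equation*}
We recover~\cite[Corollary 4.31]{CRT} without any uniform bound on the extension operators.

\begin{corollary}\label{Cor:NP}
Let $\Omega$ and $\Omega_k$, $k\in\N$, be two-sided admissible domains with $\Omega_k\to\Omega$ in the sense of characteristic functions. Then $\Kd_k\to\Kd$, $\Kd_k^*\to\Kd^*$, $\Vd_k\to\Vd$ and $\Wd_k\to\Wd$. In particular, the Calder\'on projectors converge componentwise.
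\end{corollary}

\begin{proof}
Let $\mathrm A:=\Vd\Ld$, so that $w=\Hd\mathrm Af$ in Lemma~\ref{Lem:Green}. By that lemma and the relation $(\dn i-\dn e)\Sd=I$,
\begin{equation*}
\Kd=\mathrm A-\tfrac12I,\qquad\Kd^*=\Ld\mathrm A\Ld^{-1}-\tfrac12I,\qquad\Vd=\mathrm A\Ld^{-1},\qquad\Wd=\Ld(I-\mathrm A).
\end{equation*}
In view of~\eqref{Eq:Riesz}, it suffices to prove $\mathrm A_k\to\mathrm A$. If $f_k\to f$, then by~\eqref{Eq:Dirichlet} and~\eqref{Eq:w},
\begin{equation*}
\lVert\mathrm A_kf_k-\T_k\mathrm Af\rVert_{\Bd(\bord_k)}=\lVert\Tr_k(w_k-w)\rVert_{\Bd(\bord_k)}\le\lVert w_k-w\rVert\xrightarrow[k\to\infty]{}0.\qedhere
\end{equation*}
\end{proof}

\subsection{Neumann series}\label{Subsec:Series}

We turn to~\cite[Theorem 4.36]{CRT}, where both uniform bounds are used. The contraction property of $\pm\frac12I+\Kd$ on Lipschitz domains is due to Steinbach and Wendland~\cite{SW}. We derive it by comparing interior and exterior energies, an argument which goes back to Poincar\'e, see~\cite{Costabel,KPS}.

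\begin{corollary}
In the setting of Corollary~\ref{Cor:NP}, assume that the norms of $\Ed_\Omega$, $\Ed_{\Oe}$ and of all $\Ed_{\Omega_k}$, $\Ed_{\Oek}$ are at most $M$. Then, on $\Bd(\bord_k)$,
\begin{equation}\label{Eq:Geometric}
\forall k,\ell\in\N,\qquad\big\lVert(\pm\tfrac12I+\Kd_k)^\ell\big\rVert\le M(1-M^{-2})^\ell,
\end{equation}
the same bound holds for $\Kd$, and
\begin{equation*}
\sum_{\ell=0}^{+\infty}\big(\pm\tfrac12I+\Kd_k\big)^\ell\xrightarrow[k\to\infty]{}\sum_{\ell=0}^{+\infty}\big(\pm\tfrac12I+\Kd\big)^\ell.
\end{equation*}
\end{corollary}

\begin{proof}
By~\eqref{Eq:Proj}, it holds
\begin{equation*}
\langle\Hd\mathrm Af,\Hd h\rangle=\langle\Hd f,\Hd h\rangle_\Omega\qquad\mbox{and}\qquad\langle\Hd(I-\mathrm A)f,\Hd h\rangle=\langle\Hd f,\Hd h\rangle_{\Oe}.
\end{equation*}
For the scalar product $\langle\Hd\,\cdot,\Hd\,\cdot\rangle$, the operators $\mathrm A=\frac12I+\Kd$ and $I-\mathrm A=\frac12I-\Kd$ are thus symmetric, and bounded below by $M^{-2}$ according to~\eqref{Eq:EH}. Their sum is $I$, so both have norm at most $1-M^{-2}$ for that scalar product. Since $\lVert f\rVert_{\Bd(\bord)}\le\lVert\Hd f\rVert\le M\lVert f\rVert_{\Bd(\bord)}$, the bound~\eqref{Eq:Geometric} follows for $\Omega$, and in the same way for each $\Omega_k$. The partial sums converge by Corollary~\ref{Cor:NP}. The remainders are small uniformly in $k$ by~\eqref{Eq:Geometric}, and $\lVert\T_k\rVert\le M$, so the full sums converge as well.
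\end{proof}

\section{Application to the Riemann-Hilbert problem}\label{Sec:RH}

Let $\Omega$ be a two-sided admissible domain of $\C=\R^2$. For real-valued $f\in\Bd(\bord)$, the Cauchy integral of~\cite[Definition 5.2]{CRT} is $\Phi f:=-\Dd f+i\Sd g$, where $\Sd g$ is the single layer part of the harmonic conjugate of $-\Dd f$. We extend $\Phi$ to complex data by $\C$-linearity. Its holomorphy is obtained in~\cite[Theorem 5.5]{CRT} from the convergence theorem, for increasing limits of Lipschitz domains with uniform extension bounds. Lemma~\ref{Lem:Green} makes that approximation unnecessary. On quasidisks, the jump problem with data of finite energy was solved earlier by Schippers and Staubach~\cite{SS}, by means of limits of contour integrals.

\begin{theorem}[Holomorphy of the Cauchy integral]
Let $\Omega$ be a two-sided admissible domain of $\C$. For all $f\in\Bd(\bord)+i\Bd(\bord)$, the function $\Phi f$ is holomorphic on $\C\backslash\bord$ and satisfies $\llbracket\Tr\Phi f\rrbracket=f$.
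\end{theorem}

\begin{proof}
We may assume that $f$ is real-valued. Let $J(a,b):=(-b,a)$ and $G:=\nabla\dot H^1(\R^2)$. We use the orthogonal Helmholtz decomposition $L^2(\R^2,\R^2)=G\oplus JG$, which splits the Fourier transform of a field at $\xi$ along $\xi$ and $J\xi$. By~\eqref{Eq:Weak}, $\nabla\Dd f$ is orthogonal to $G$, so $\nabla\Dd f=J\nabla v$ for some $v\in\dot H^1(\R^2)$. These are the Cauchy-Riemann equations for $-\Dd f+iv$ on $\C\backslash\bord$.

It remains to check that $v$ is a single layer potential. Let $U$ be a side and $z\in\ker\Tr_U$. Extended by $0$, $z$ belongs to $\dot H^1(\R^2)$ by Lemma~\ref{Lem:Glue}. On $U$, $\Dd f$ agrees with an element $p\in\{w,w-u\}$ of $\dot H^1(\R^2)$ by Lemma~\ref{Lem:Green}. Hence
\begin{equation*}
\langle v,z\rangle_U=-\int_{\R^2}J\nabla p\cdot\nabla z\dx=0,
\end{equation*}
that is, $v|_U\in\dot V_0(U)$. As $v$ has no jump in trace, $v=\Sd g$ with $g:=\dn iv-\dn ev$. Therefore $\Phi f=-\Dd f+iv$, which is holomorphic off $\bord$ and has jump $f$.
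\end{proof}

\end{document}
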